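\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{NORMAL FORM TO ALL ORDERS AND SHARP TESTS OF ASYMPTOTIC INTEGRABILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the obstacles to asymptotic integrability at every order for the KdV equation with differential polynomial corrections. As an application, we find how far finitely many solitons or conserved quantities can certify integrability. Absence of radiation in collisions of at most $N$ solitons implies integrability at all orders below $N(N+3)/2-1$, and this bound is sharp for every $N\ge2$. We also find the sharp bound for the conserved quantities $I_0,\dots,I_L$ when $L\ge7$. The extremal examples are given by Hankel and Wronskian determinants.
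\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how many solitons, or how many conserved quantities, must be examined to decide whether a perturbed KdV equation is integrable up to a given order in the small parameter $\e$. We show that collisions of at most $N$ solitons decide the question exactly at the orders below
\begin{equation}\label{nN}
n_N=\tfrac12N(N+3)-1,\qquad N\ge2.
\end{equation}
For instance, the three-soliton test is conclusive through order seven and fails at order eight. For $L\ge7$, the conserved quantities $I_0,\dots,I_L$ decide the question exactly at the orders below
\begin{equation}\label{lL}
\ell_L=\begin{cases}(L-1)(3L+8)/4,& L\equiv0,1 \pmod 4,\\
(L+2)(3L-1)/4,& L\equiv2,3\pmod 4.\end{cases}
\end{equation}

The background is as follows. Kodama \cite{K85} showed that a nonlocal change of variable brings the first correction into the KdV hierarchy, and found an obstacle at the second order. He then related this obstacle to inelastic collisions \cite{K87}; see also \cite{KM,VZ}, and \cite{GPR} for a periodic version. The closest work to ours is that of Hiraoka and Kodama \cite{HK}. They gave the normal form through order three, and counted $0,1,3,7$ conditions for the persistence of $I_0,\dots,I_3$ at the first four orders. They expected these conditions to account for the obstacles. They also found that a seventh order Hirota equation retains its two-soliton solutions despite an obstacle of order four, which is the value $n_2$ above. More recently, uniqueness to all orders was proved for tau-symmetric Hamiltonian hierarchies \cite{HI}. Whether three solitons suffice has been studied for bilinear equations \cite{Hi,Shi}. To our knowledge, the thresholds \eqref{nN} and \eqref{lL} are new.

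In Section 2 we set up the equation and its resonant surface. We use the symbols of Gel'fand and Dikii \cite{GD}, as in \cite{SW,MN}. The principle that integrability forces amplitudes to vanish on resonant surfaces is due to Zakharov and Schulman \cite{ZS}. In Section 3 we define the two tests.

In Section 4 we construct the normal form at all orders, with an explicit basis of obstacles (Proposition \ref{normal}), and state the main result (Theorem \ref{main}).

In Section 5 we show that the radiation from a collision detects the values of the first obstacle on a part of the resonant surface. This gives \eqref{nN}. In Section 6 we obtain \eqref{lL}.

In Section 7 we give examples attaining both bounds. One of them conserves $I_0,\dots,I_3$ exactly and has an obstacle of order ten, so the expectation in \cite{HK} does not hold at all orders.

As in \cite{HK}, all series in $\e$ are formal. We treat corrections that are differential polynomials, and do not cover the nonlocal corrections that \cite{HK} admits from the third order on. For $3\le L\le6$ we obtain only bounds (Remark \ref{smallL}).

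\section{Perturbed KdV equation}

\subsection{The equation and its symbols}
Let $D=\partial_x$ and $u_j=D^ju$, and give $u_j$ the weight $j+2$. Let $\cP_w$ be the space of real differential polynomials of weight $w>0$. Sums of such polynomials, and their integrals, are called \emph{local}. We consider
\begin{equation}\label{pkdv}
u_t+K(u)=0,\qquad K=u_3+6uu_1+\sum_{n\ge1}\e^nK^{(n)},\qquad K^{(n)}\in\cP_{2n+5}.
\end{equation}
We write $X'[Y]$ for the derivative of $X$ in the direction $Y$, and $[X,Y]=X'[Y]-Y'[X]$.

The monomial $u_{\lambda_1}\cdots u_{\lambda_m}$ has \emph{length} $m$. Its \emph{symbol} is the average of $\xi_1^{\lambda_1}\cdots\xi_m^{\lambda_m}$ over permutations of the variables. This identifies differential polynomials of length $m$ and weight $2m+d$ with symmetric polynomials of degree $d$ in $m$ variables. The \emph{leading symbol} of a differential polynomial is the symbol of its shortest nonzero component.

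Put $p_k=\sum_i\xi_i^k$. On symbols, $D$ is multiplication by $p_1$, so the symbol of a local functional is defined modulo $p_1$. The map $[u_3,\cdot\,]$ is multiplication by
\[
G_m=p_1^3-p_3 .
\]
We call $G_m=0$ the \emph{resonant surface}.

\subsection{Strata of the resonant surface}
Let $\nu=(\nu_1,\dots,\nu_s)$ be a composition of $m$, that is, a list of positive integers with sum $m$. For a symmetric polynomial $f$ in $m$ variables, let $f_\nu(a_1,\dots,a_s)$ be its value when each $a_i$ is repeated $\nu_i$ times. Put $G_\nu=(G_m)_\nu$, $\Delta=\prod_{i<j}(a_i-a_j)$, and
\[
A_\nu=\C[a]/(G_\nu),\qquad
B_\nu=\C[a]\Big/\Big(\sum\nu_ia_i,\ \sum\nu_ia_i^3\Big).
\]
Eliminating the first variable gives $B_{(1,\nu)}\cong A_\nu$.

\begin{Lemma}\label{irred}
If $s\ge5$, then $B_\nu$ is a domain of dimension $s-2$. Hence $G_\nu$ is irreducible if $s\ge4$. If $s=3$, then $G_\nu$ is irreducible unless $\nu$ is a permutation of some $(1,q,q)$. With $\sigma=a_2+a_3$,
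\begin{equation}\label{conic}
G_{(1,q,q)}=\tfrac14q\sigma\left[3(2a_1+q\sigma)^2+(q^2-1)\sigma^2-3(a_2-a_3)^2\right].
\end{equation}
\end{Lemma}

\begin{proof}
Restrict the cubic $\sum\nu_ia_i^3$ to the hyperplane $\sum\nu_ia_i=0$. At its singular points all $a_i^2$ are equal, so the singular set has dimension at most one. In particular the restricted cubic is nonzero for $s\ge3$. A reducible cubic form in at least four variables is singular on a set of dimension at least two. This proves the first two claims.

Suppose $s=3$ and $G_\nu$ has a linear factor, and put $\nu_0=1$. Then there are binary linear forms $a_0,\dots,a_3$, spanning a space of dimension two, with $\sum\nu_ia_i=\sum\nu_ia_i^3=0$. The cubes of at most four pairwise nonproportional binary linear forms are independent. So the $a_i$ form two pairs of proportional nonzero forms, and both relations hold for each pair $\{i,j\}$ separately. This forces $a_i=-a_j$ and $\nu_i=\nu_j$. Formula \eqref{conic} follows by expansion.
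\end{proof}

Let $\nu^{ij}$ be obtained from $\nu$ by merging the parts $\nu_i,\nu_j$. Let $a^{ij}$ be obtained from $a$ by replacing $a_i,a_j$ with the single entry $(\nu_ia_i+\nu_ja_j)/(\nu_i+\nu_j)$. The next lemma rests on the quasi-invariance of deformed power sums, familiar from \cite{SV}.

\begin{Lemma}\label{double}
Every symmetric polynomial $f$ satisfies
\begin{equation}\label{merge}
f_\nu(a)\equiv f_{\nu^{ij}}(a^{ij})\pmod{(a_i-a_j)^2}.
\end{equation}
In $B_\nu$ with $s\ge5$, an element divisible by every $(a_i-a_j)^2$ is divisible by $\Delta^2$. In particular, if $f_{\nu^{ij}}=0$ in $B_{\nu^{ij}}$ for all $i<j$, then $\Delta^2$ divides $f_\nu$ in $B_\nu$. The same statements hold with $A$ in place of $B$ when $s\ge4$.
\end{Lemma}

\begin{proof}
Taylor's formula at the weighted mean gives \eqref{merge} for power sums, and these generate all symmetric polynomials.

Setting two distinct differences $a_i-a_j$ to zero in $B_\nu$ gives a ring $B_{\nu'}$ with $s-2\ge3$ parts, which has dimension $s-4$. Since $B_\nu$ is a graded complete intersection, any two of the elements $(a_i-a_j)^2$ form a regular sequence. They can therefore be divided out one after another. The same proof applies to $A_\nu\cong B_{(1,\nu)}$. The remaining claim follows by applying \eqref{merge} to $f$ and to the defining equations.
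\end{proof}

\section{Conserved quantities and soliton solutions}

\subsection{Conserved quantities}
Fix a complement of $\operatorname{Im}D$ in each $\cP_w$, and choose all densities in these complements. Normalize the KdV integrals $I_l=\int\rho_l\,dx$, $\rho_l\in\cP_{2l+2}$, so that their gradients are
\[
\gamma_0=1,\quad\gamma_1=u,\quad\gamma_2=u_2+3u^2,\quad \gamma_l=u_{2l-2}+\cdots.
\]
The fields $S_j=D\gamma_{j+1}$, $j\ge0$, commute and conserve every $I_l$, and $S_1$ is the KdV field. Every local conserved quantity of $S_1$ is a linear combination of the $I_l$ \cite{KMGZ}.

\begin{Definition}
The integral $I_l$ \emph{persists to order $n$} if there is $J=I_l+\e J^{(1)}+\dots+\e^nJ^{(n)}$, with local coefficients, such that $J'[K]=O(\e^{n+1})$.
\end{Definition}

\subsection{Soliton solutions}
Call $k=(k_1,\dots,k_r)$ \emph{admissible} if the $k_j^2$ are distinct and nonzero. For real admissible $k$ and $\theta\in\R^r$, put $\eta_j=k_jx-k_j^3t+\theta_j$ and $E_j=e^{\eta_j}$. For $J\subset\{1,\dots,r\}$ put
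\[
\tau_J=\prod_{j\in J}E_j\prod_{\substack{i<j\\ i,j\in J}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
\]
and define
\[
\tau=\sum_J\tau_J,\qquad U=2D^2\log\tau,\qquad
P=\frac1\tau\sum_J\tau_J\prod_{j\in J}(z-k_j)\prod_{j\notin J}(z+k_j).
\]
We use the following standard facts; see \cite{MJD}.
\begin{itemize}
\item[a)] $U$ solves the KdV equation. Permuting the $k_j$ or changing their signs only reparametrizes $\theta$.
\item[b)] Replacing $k_j^3$ by $k_j^3+\sum_{n\ge1} \alpha_n\e^nk_j^{2n+3}$ in $\eta_j$ gives a solution $U^\e$ of
\begin{equation}\label{hier}
v_t+H(v)=0,\qquad H=S_1+\sum_{n\ge1}\alpha_n\e^nS_{n+1}.
\end{equation}
\item[c)] $\Psi=Pe^{(zx-z^3t)/2}$ satisfies $\Psi_{xx}+U\Psi=\frac14z^2\Psi$, and $g=\Psi^2$ satisfies $g_t+g_{xxx}+6Ug_x=0$.
\end{itemize}

Put $y_j=E_j/(1+E_j)$, so that $D=\sum k_jy_j(1-y_j)\partial_{y_j}$. Let $\Omega$ be the open set of complex admissible $k$ for which the polynomial $\tau\prod(1-y_j)$ in $y$ has no zero on $[0,1]^r$. As functions of $(y,k)$, all $D^iU$ and the coefficients of $P$ are holomorphic near $[0,1]^r\times\Omega$.

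The set $\Omega$ contains all real admissible $k$. For $r=2$ it also contains the connected complex domain $0<|k_1|<|k_2|$, because $(k_1-k_2)^2/(k_1+k_2)^2\notin(-\infty,0]$ there.

Let $\cW_k$ be the space of smooth functions $w(x,t)$ on $\R^2$ such that, for some $\delta>0$, every partial derivative satisfies
\[
|\partial^\beta w|\le C_\beta(1+|t|)^{C_\beta}\sum_je^{-\delta|x-k_j^2t|}.
\]
This space is closed under differentiation, products, and $(w,\tilde w)\mapsto wD^{-1}\tilde w$, where $D^{-1}=\int_{-\infty}^x$. Since $U$ vanishes at the vertices of $[0,1]^r$, it lies in $\cW_k$ together with all its derivatives in $k$ and $\theta$.

\begin{Definition}
The collision $(k,\theta)$ is \emph{radiationless to order $n$} if there are $w_1,\dots,w_n\in\cW_k$ such that $U+\sum\e^iw_i$ solves \eqref{pkdv} modulo $\e^{n+1}$. The equation \emph{passes the $N$-soliton test to order $n$} if, for each $2\le r\le N$, this holds for all $k$ in some nonempty open subset of $\R^r$ and all $\theta$.
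\end{Definition}

The corrections need only stay localized near the solitons. Their polynomial growth in $t$ allows changes of velocity, amplitude and phase. No regularity in $(k,\theta)$ is required.

Let $\cL w=w_t+w_{xxx}+6(Uw)_x$. As in soliton perturbation theory \cite{KN}, we pair with squared eigenfunctions. For $w\in\cW_k$ the function $h(t,z)=\int w\Psi^2dx$ is holomorphic in a strip $|\operatorname{Re}z|<\delta$, and
\begin{equation}\label{pair}
\partial_th=\int(\cL w)\Psi^2dx .
\end{equation}
For small real $z$ we have $|h|\le C(1+|t|)^C\sum_je^{z(k_j^2-z^2)t}$. Hence, for such $z$,
\begin{equation}\label{decay}
h(+\infty,z)=0\ \text{ if }z<0,\qquad h(-\infty,z)=0\ \text{ if }z>0.
\end{equation}

\begin{Lemma}\label{kernel}
The kernel of $\cL$ in $\cW_k$ is spanned by the $2r$ functions $\partial_{k_j}U$, $\partial_{\theta_j}U$.
\end{Lemma}

\begin{proof}
We may assume that all $k_j>0$. The listed functions lie in the kernel. They are independent at each fixed $t$. Indeed, if $k_j$ is smallest among the indices occurring in a nontrivial combination, that combination is asymptotic to $(bx+c)E_j$ as $x\to-\infty$, with $(b,c)\ne0$.

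Let $\cL w=0$. By \eqref{pair}, \eqref{decay} and analyticity, $h$ vanishes in the whole strip. Write $P^2=\sum_{i=0}^{2r}b_iz^i$, where $b_{2r}=1$. Fourier inversion gives $\sum_i(-D)^i(b_iw)=0$. At each $t$ this is an ordinary differential equation of order $2r$. So $w$ is a combination of the listed functions with coefficients depending smoothly on $t$, and $\cL w=0$ makes the coefficients constant.
\end{proof}

\section{Normal form theory}

Let $\mathcal N$ be the smallest algebra of maps on the Schwartz space that contains the local expressions and is closed under $(X,Y)\mapsto XD^{-1}Y$. A \emph{near identity transformation} is a series $u=T(v)=v+O(\e)$ with coefficients in $\mathcal N$. These form a group, which includes the transformations of \cite{HK}. The group acts on series with coefficients in $\cW_k$, and on vector fields by $T_*X=T'[X]\circ T^{-1}$.

\begin{Definition}
Equation \eqref{pkdv} is \emph{asymptotically integrable to order $n$} if $K=T_*H+O(\e^{n+1})$ for some near identity transformation $T$ and some $H$ as in \eqref{hier}.
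\end{Definition}

\subsection{The homological equation}
Let $\Phi_n$ be the space of generators
\begin{equation}\label{gen}
\phi=\psi+\sum_{j+l=n-1}c_{jl}\,S_jD^{-1}\rho_l,\qquad\psi\in\cP_{2n+2},\quad c_{jl}\in\R.
\end{equation}
For local $X,Y,\rho$, the Leibniz rule shows that $Y'[XD^{-1}\rho]-Y'[X]D^{-1}\rho$ is local. This has two consequences.
\begin{itemize}
\item[(L1)] If $[Y,X]=0$ and $\rho'[Y]\in\operatorname{Im}D$, then $[Y,XD^{-1}\rho]$ is local.
\item[(L2)] If a local functional $I$ is conserved by $X$, then $I'[XD^{-1}\rho]$ is local, by integration by parts.
\end{itemize}
In particular $[S_1,\Phi_n]\subset\cP_{2n+5}$. Let $\cO_n\subset\cP_{2n+5}$ be spanned by the monomials $u_{\lambda_1}\cdots u_{\lambda_m}$, $\lambda_1\ge\dots\ge\lambda_m$, for which
\[
m\ge4\qquad\text{and}\qquad(\lambda_1=\lambda_2\ \text{ or }\ \lambda_2=\lambda_3).
\]

\begin{Lemma}\label{homol}
For $n\ge1$, every $F\in\cP_{2n+5}$ has a unique representation
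\[
F=\alpha S_{n+1}+[S_1,\phi]+R,\qquad \alpha\in\R,\quad\phi\in\Phi_n,\quad R\in\cO_n.
\]
The leading symbol of a nonzero $R\in\cO_n$ is not divisible by $G_m$. If $F$ has a leading symbol in $m\ge4$ variables that is not divisible by $G_m$, then $R\ne0$.
\end{Lemma}

\begin{proof}
The lexicographically leading monomial of $G_m$ is $3\xi_1^2\xi_2$. So in each length $m\ge4$ the symbols of $\cO_n$ form a complement to the multiples of $G_m$. Also, $[S_1,\psi]$ equals $[u_3,\psi]$ plus longer terms. By induction on the length, every $F$ with no terms of length below four is uniquely $[S_1,\psi]+R$, where $\psi$ is local and has no such terms. This gives the last two claims once uniqueness is known.

It remains to work modulo terms of length at least four. In terms of elementary symmetric polynomials, $G_2=3e_1e_2$ and $G_3=3(e_1e_2-e_3)$. Thus in lengths $1,2,3$ the dimension of $\cP_{2n+5}$ exceeds that of $\cP_{2n+2}$ by $0,1,n$. There are $n+1$ constants $\alpha,c_{jl}$, so it is enough to prove injectivity.

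Suppose that $\alpha S_{n+1}+[S_1,\phi]$ has no terms of length below four. Length one gives $\alpha=0$. Let $\kappa u_{2n}$ be the linear part of $\phi$. Let $\phi_2,\phi_3$ be its next two symbols, where $D^{-1}$ divides by the sum of the variables on which it acts. Length two gives
\[
\phi_2=\kappa b,\qquad b(\xi_1,\xi_2)=\frac{(\xi_1+\xi_2)^{2n}-\xi_1^{2n}-\xi_2^{2n}}{\xi_1\xi_2}.
\]
As $b$ is a polynomial, $c_{n-1,0}=0$. The symbol of $[S_1,\phi]$ in length three is
\begin{equation}\label{cubic}
G_3\phi_3+2\kappa\sum_{\rm cyclic}\big[p_1\,b(\xi_1,\xi_2)-(\xi_1+\xi_2)\,b(\xi_1+\xi_2,\xi_3)\big].
\end{equation}
We have $G_3=3\prod_{i<j}(\xi_i+\xi_j)$, and for $l\ge1$ the quadratic symbol of $\rho_l$ equals $\frac12\zeta^{2l-2}$ at $(\zeta,-\zeta)$. Hence the polynomial $G_3\phi_3$ satisfies
\begin{equation}\label{resid}
(G_3\phi_3)(\zeta,-\zeta,\xi)=\tfrac12(\xi^2-\zeta^2)\sum_{l\ge1}c_{jl}\,\xi^{2j+1}\zeta^{2l-2}.
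\end{equation}
Now $b(1,1)=4^n-2$, $b(2,-1)=4^n/2$ and $b(1,-1)=2$. So \eqref{cubic} equals $4\kappa$ at $(1,-1,1)$. Therefore $\kappa=0$ and $\phi_2=\phi_3=0$, and \eqref{resid} shows that all $c_{jl}$ vanish.
\end{proof}

\subsection{Normal form}
A Lie transformation generated by \eqref{gen} may create nonlocal terms at higher orders. To avoid them we transport the symmetries and densities inside the generator. This idea comes from the bilocal deformations of spin chains and field theories \cite{BBL,SZ}. Given $\phi^{(n)}\in\Phi_n$ with local parts $\psi^{(n)}$, define $T$ by $T|_{\e=0}=\mathrm{id}$ and
\begin{equation}\label{flow}
\partial_\e T=\phi_\e\circ T,\qquad
\phi_\e=\sum_{n\ge1}n\e^{n-1}\Big(\psi^{(n)}+\sum_{j+l=n-1}c_{jl}\,S_j^\e D^{-1}\rho_l^\e\Big).
\end{equation}
Here $S_j^\e=T_*S_j$, and $\rho_l^\e$ is the density of $I_l^\e=I_l\circ T^{-1}$.

\begin{Proposition}\label{normal}
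The transformation \eqref{flow} is well defined, and all $S_j^\e$ and $I_l^\e$ have local coefficients. For each equation \eqref{pkdv} there are unique $\alpha_n\in\R$, $\phi^{(n)}\in\Phi_n$ and $R^{(n)}\in\cO_n$ such that
\begin{equation}\label{nf}
K=T_*H+\sum_{n\ge1}\e^nR^{(n)}.
\end{equation}
The number of independent obstacles of order $n$ is
\[
\dim\cO_n=\dim\cP_{2n+5}-\dim\cP_{2n+2}-n-1 .
\]
\end{Proposition}

\begin{proof}
Suppose that $T$ is defined and all $S_j^\e,I_l^\e$ are local modulo $\e^i$. This is true for $i=1$. Then \eqref{flow} defines $T$ modulo $\e^{i+1}$, and
\[
\partial_\e S_j^\e=-[S_j^\e,\phi_\e],\qquad\partial_\e I_l^\e=-(I_l^\e)'[\phi_\e]\pmod{\e^i}.
\]
A change of variable preserves commutation and conservation, so (L1) and (L2) show that the right sides are local. This completes the induction. The same induction shows that each power of $\e$ raises the weight by two.

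The coefficient of $\e^n$ in $T_*H$ is $\alpha_nS_{n+1}-[S_1,\phi^{(n)}]$ plus an element of $\cP_{2n+5}$ determined by the lower orders. Lemma \ref{homol} now gives the remaining claims.
\end{proof}

Since $\dim\cP_w$ counts the partitions of $w$ with no part $1$, the numbers of obstacles are
\[
0,\ 1,\ 3,\ 7,\ 14,\ 25,\ 42,\ 68,\ \dots
\]
The first nonzero $R=R^{(n)}$ in \eqref{nf} is called the \emph{first obstacle}. In the variable $v=T^{-1}(u)$ the equation then reads
\begin{equation}\label{first}
v_t+H(v)+\e^nR(v)=O(\e^{n+1}).
\end{equation}
Its leading symbol $f$, in $m$ variables and of degree $d$, satisfies
\begin{equation}\label{lead}
m\ge4,\qquad 2m+d=2n+5,\qquad G_m\nmid f.
\end{equation}

\begin{Theorem}\label{main}
Consider equation \eqref{pkdv}, and let $n\ge1$.
\begin{itemize}
\item[i)] The equation is asymptotically integrable to order $n$ if and only if $R^{(1)}=\dots=R^{(n)}=0$. In that case every collision is radiationless to order $n$, and every $I_l$ persists to order $n$.
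\item[ii)] Let $N\ge2$ and $n<n_N$. If the equation passes the $N$-soliton test to order $n$, then it is asymptotically integrable to order $n$.
\item[iii)] Let $L\ge7$ and $n<\ell_L$. If $I_0,\dots,I_L$ persist to order $n$, then the equation is asymptotically integrable to order $n$.
\item[iv)] The implication in {\rm ii)} is false for every $n\ge n_N$. The implication in {\rm iii)} is false for every $n\ge\ell_L$.
\end{itemize}
\end{Theorem}

\begin{proof}
If the obstacles vanish through order $n$, then \eqref{nf} gives integrability, and the $I_l^\e$ give persistence. Integrability gives the radiationless solutions $T(U^\e)$.

Under the hypotheses of ii) or iii), Propositions \ref{solbound} and \ref{intbound} below exclude a first obstacle of order at most $n$. This proves ii) and iii). Taking $N$ large also gives the remaining implication in i). Part iv) follows from i) and Propositions \ref{hankel} and \ref{wronsk}.
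\end{proof}

\section{Interactions of solitary waves}

\subsection{Radiation and the resonant surface}

\begin{Lemma}\label{linear}
Let the first obstacle $R$ have order $n$. A collision is radiationless to order $n$ if and only if
\begin{equation}\label{forced}
\cL w=-R(U)
\end{equation}
has a solution $w\in\cW_k$.
\end{Lemma}

\begin{proof}
If $w$ exists, use $T(U^\e+\e^nw)$. Conversely, a radiationless solution gives a solution $v=U+O(\e)$ of \eqref{first} with coefficients in $\cW_k$. Suppose that
\[
v=U^\e\big(k(\e),\theta(\e)\big)+\e^iw+O(\e^{i+1})
\]
for some polynomials $k(\e),\theta(\e)$ with constant terms $k,\theta$. This holds for $i=1$. If $i<n$, then $\cL w=0$, and by Lemma \ref{kernel} we can absorb $w$ into the parameters. At $i=n$ we obtain \eqref{forced}.
\end{proof}

\begin{Lemma}\label{reson}
Let $R$ be a differential polynomial with leading symbol $f$ in $m$ variables, and let $2\le r\le m$. Suppose that \eqref{forced} is solvable in $\cW_k$ for all $k$ in a nonempty open subset of $\R^r$ and all $\theta$. Then for every composition $\nu$ of $m$ with $r$ parts,
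\begin{equation}\label{vanish}
G_\nu(k)=0\quad\Longrightarrow\quad f_\nu(k)\prod_j(k_j-\nu\cdot k)=0 .
\end{equation}
This holds for all real admissible $k$. If $r=2$, it also holds for complex $k$ with $0<|k_1|<|k_2|$.
\end{Lemma}

\begin{proof}
Regard $F=R(U)P^2$ as a function of $\eta\in\R^r$, depending on $k$ and polynomially on $z$. Take its mixed difference
\[
\widetilde F(\eta)=\sum_{\sigma\in\{0,1\}^r}(-1)^{r-|\sigma|}F(\eta+\sigma).
\]
In the variables $(y,k)$, this is holomorphic near $[0,1]^r\times\Omega$ and vanishes on every face of the cube. So it is divisible by $\prod y_j(1-y_j)$, and $\widetilde F=O(e^{-\sum|\eta_j|})$.

Fix $k$ in the given open set. Since $r\ge2$, the function $\widetilde F$ decays exponentially in $|x|+|t|$, at a rate independent of $\theta$. Hence the integrals
\[
M_\pm(z)=\iint_{\pm t>0}\widetilde F\,e^{zx-z^3t}\,dx\,dt
\]
are holomorphic in a disc about $z=0$ that does not depend on $\theta$. Choose a solution of \eqref{forced} at each phase $\theta+\sigma$. Let $\tilde h(z)$ be the corresponding alternating sum of the functions $h(0,z)$. By \eqref{pair} and \eqref{decay}, $\tilde h=M_+$ for small $z<0$ and $\tilde h=-M_-$ for small $z>0$. Since $\tilde h$ is holomorphic near $0$, we conclude that
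\begin{equation}\label{melnikov}
M_++M_-=0\quad\text{in the disc, for every }\theta.
\end{equation}

For $|\operatorname{Re}s_j|<1$ consider
\[
M(s,z,k)=\frac{\int_{\R^r}\widetilde Fe^{-s\cdot\eta}\,d\eta}{\prod_j\Gamma(-s_j)\Gamma(s_j)}
=\int_{[0,1]^r}\widetilde F\prod_j\frac{y_j^{-s_j-1}}{\Gamma(-s_j)}\,\frac{(1-y_j)^{s_j-1}}{\Gamma(s_j)}\,dy.
\]
The distribution $y_+^{-s-1}/\Gamma(-s)$ is entire in $s$, and equals $\delta^{(q)}(y)$ at an integer $s=q\ge0$. Thus $M$ extends holomorphically to $\C^r\times\C\times\Omega$. Moreover,
\[
y^{-q-1}(1-y)^{q-1}dy=E^{-q-1}dE .
\]
So $M(\nu,z,k)$ is a nonzero constant times the Taylor coefficient of $E^\nu$ in $\widetilde F$. The latter is $\prod(e^{\nu_j}-1)$ times the same coefficient in $F$. We have $U=2\sum k_j^2E_j+O(E^2)$, and $R$ has no terms of length below $m$. Therefore
\begin{equation}\label{taylor}
M(\nu,z,k)=C_\nu\,f_\nu(k)\prod_jk_j^{2\nu_j}(z+k_j)^2,\qquad C_\nu\ne0.
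\end{equation}

Now impose
\begin{equation}\label{shell}
\sum s_jk_j=-z,\qquad\sum s_jk_j^3=-z^3 .
\end{equation}
These equations determine $s_1,s_2$ holomorphically in terms of $(z,s_3,\dots,s_r,k)$, and they give $-s\cdot\eta=zx-z^3t-s\cdot\theta$. Set $\theta_1=\theta_2=0$ and use $(x,t,\theta_3,\dots,\theta_r)$ as linear coordinates on $\R^r$. By Fubini's theorem and \eqref{melnikov}, $M=0$ on \eqref{shell} when $z,s_3,\dots,s_r$ are small. By analyticity, this holds for all their values.

The real admissible $k$ form convex chambers, which signed permutations permute transitively. By a) in Section 3.2, each chamber contains an open set on which the hypothesis holds. Analytic continuation in $k$ gives $M=0$ on \eqref{shell} for all $k$ in the statement. If $G_\nu(k)=0$, then $s=\nu$, $z=-\nu\cdot k$ solves \eqref{shell}, and \eqref{taylor} gives \eqref{vanish}.
\end{proof}

\subsection{The obstacles detected by $N$ solitons}

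\begin{Proposition}\label{solbound}
Let $N\ge2$. If the first obstacle has order $n$ and the equation passes the $N$-soliton test to order $n$, then $n\ge n_N$.
\end{Proposition}

\begin{proof}
Let $f,m,d$ be as in \eqref{lead}. Since $d$ is odd, it suffices to prove
\[
2m+d\ge(N+1)(N+2).
\]
By Lemma \ref{linear}, we may use \eqref{vanish} for $2\le r\le\min(N,m)$.

Call $f$ \emph{$r$-null} if $G_\nu\mid f_\nu$ for all $\nu$ with $r$ parts. By \eqref{lead}, $f$ is not $m$-null. If $f$ is $r$-null with $3\le r<m$, and $d<r(r+1)$, then Lemma \ref{double} shows that $f$ is $(r+1)$-null. Iterating, we obtain
\begin{equation}\label{climb}
f\text{ is $r$-null},\ \ 3\le r\le m\quad\Longrightarrow\quad m\ge r+1,\quad d\ge r(r+1).
\end{equation}
We also use the fact that an irreducible real polynomial which changes sign divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BCR}. By \eqref{vanish}, $f_\nu$ times a product of nonzero linear forms vanishes on the real zeros of $G_\nu$. So every nonlinear irreducible factor of $G_\nu$ that changes sign divides $f_\nu$.

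\emph{The case $N\ge4$.} Take $r=\min(N,m)$. The cubics $G_\nu$ are irreducible by Lemma \ref{irred}, so $f$ is $r$-null. Then \eqref{climb} gives $r=N$ and the required bound.

\emph{The case $N=3$.} Suppose $2m+d\le19$, so that $d\le11$. For $\nu$ with three parts we have $G_\nu\mid f_\nu$, unless $\nu=(1,q,q)$ up to order. In that case $q\ge2$, the quadric in \eqref{conic} is nondegenerate and indefinite, and so $G_\nu\mid(a_2+a_3)f_\nu$.

Now let $\nu$ have four parts. Call a pair $i<j$ exceptional if $\nu^{ij}$ is a permutation of $(1,q,q)$, where $m=2q+1$. If there is such a pair, then $\nu$ has exactly one part equal to $q$, and that part belongs to no exceptional pair. So at most three pairs are exceptional. By Lemma \ref{double},
\[
\Delta^2\mid\Lambda f_\nu\quad\text{in }A_\nu,
\]
where $\Lambda$ is a product of linear forms, one for each exceptional pair. Since $\deg\Delta^2=12$ and $A_\nu$ is a domain, $f_\nu=0$ in $A_\nu$ whenever $d+\deg\Lambda<12$. This covers $d\le8$. It also covers $m=4$, where $\Lambda=1$.

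The only case left is $m=5$, $d=9$, $\nu=(2,1,1,1)$. Here $\Lambda f_\nu=c\Delta^2$ in $A_\nu$ for a constant $c$, and $a_1+(a_2+a_3)/2$ is a factor of $\Lambda$. At $a=(0,1,-1,2)$ we have $G_\nu=\Lambda=0$ and $\Delta\ne0$, so $c=0$. Thus $f$ is $4$-null in all cases, and \eqref{climb} contradicts $d\le11$.

\emph{The case $N=2$.} We show that $d\ge5$. Put $q=m-1\ge3$, $\nu=(q,1)$ and $k=(1,b)$, where
\begin{equation}\label{root}
3b^2+3qb+q^2-1=0.
\end{equation}
Then $G_\nu(k)=0$, the number $b$ is not real, and $|b|^2=(q^2-1)/3>1$. So \eqref{vanish} gives $f_\nu(1,b)=0$. At this point $p_1=q+b=-\bar b\ne0$, and
\[
\operatorname{Im}\frac{p_2}{p_1^2}=\frac{\operatorname{Im}(b^2)\,\big(q+2\operatorname{Re}(b^2)\big)}{|b|^4}\ne0,
\]
because $\operatorname{Re}b=-q/2$ and $2\operatorname{Re}(b^2)=(q^2+2)/3$. If $d\le3$, then modulo $G_m$ the polynomial $f$ is $c_1p_1$ or $p_1(c_1p_1^2+c_2p_2)$, with real constants. These constants must vanish, contrary to \eqref{lead}.
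\end{proof}

\section{Approximate conserved quantities}

We use the following part of the Buchsbaum--Rim theorem \cite[Theorem A2.10]{Ei}. Let $\mathsf M$ be an $L\times s$ matrix over a Noetherian ring, with $s>L$, whose ideal of maximal minors has grade at least $s-L+1$. Then $\ker\mathsf M$ is generated by the \emph{Cramer vectors}
\[
\sum_{k\in J}\pm\det(\mathsf M_{J\setminus\{k\}})\,\mathbf e_k,
\]
where $J$ runs over the sets of $L+1$ columns.

\begin{Proposition}\label{intbound}
Let $L\ge7$. If the first obstacle has order $n$ and $I_0,\dots,I_L$ persist to order $n$, then $n\ge\ell_L$.
\end{Proposition}

\begin{proof}
Put $w_L=(L+1)(3L+2)/2$. Then $2\ell_L+5$ equals $w_L$ if $w_L$ is odd, and $w_L+3$ if $w_L$ is even. Let $f,m,d$ be as in \eqref{lead}.

\emph{Step 1: conditions on the symbol.} Let $J$ extend $I_l$, and write $J-I_l^\e=\e^iQ+O(\e^{i+1})$ with $i\ge1$. If $i<n$, then $Q$ is a KdV integral, and we subtract $\e^iQ\circ T^{-1}$ from $J$. This changes $J'[K]$ only by $O(\e^{n+1})$. At $i=n$ we find
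\[
\int\gamma_lR\,dx=-Q'[S_1]
\]
with a local $Q$, which we may take of weight $2(n+l)+2$. After subtracting a multiple of $I_{n+l}$, it has no terms of length below three. The leading symbol of $Q'[S_1]$ is then $p_3$ times that of $Q$, because $p_3\not\equiv0$ modulo $p_1$ in three or more variables. Comparing shortest terms, we see that the symbol of $\int\gamma_lR\,dx$ lies in $(p_1,p_3)$ in length $m$ for $l=0$, and in length $m+1$ for $l\ge1$.

Let $X\subset\C^{m+1}$ be the irreducible variety $p_1=p_3=0$, with coordinates $\xi_0,\dots,\xi_m$. Write $\xi^{(i)}$ for the list with $\xi_i$ omitted. We have shown that
\begin{equation}\label{cons}
\sum_i\xi_i^{2l-2}f(\xi^{(i)})=0\quad\text{on }X,\qquad1\le l\le L.
\end{equation}
The condition for $l=0$ gives $f\equiv p_1g$ modulo $G_m$, with $g$ symmetric of degree $d-1$. Hence $f(\xi^{(i)})=-\xi_ig(\xi^{(i)})$ on $X$. The symmetric polynomials
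\[
\mu_k=\sum_i\xi_i^k\,g(\xi^{(i)}),\qquad k\ge0,
\]
therefore satisfy $\mu_1=\mu_3=\dots=\mu_{2L-1}=0$ on $X$. They do not all vanish on $X$. Otherwise the Vandermonde determinant would give $g(\xi^{(0)})=0$ on $X$, and so $G_m\mid f$.

\emph{Step 2: choice of a stratum.} On a composition $\nu=(\nu_0,\dots,\nu_r)$ of $m+1$, we have $(\mu_k)_\nu=\sum\nu_ia_i^kg_i$ with polynomials $g_i(a)$. If $4\le r\le L-1$, then
\[
\det\big(a_i^{2l-1}\big)_{0\le i\le r,\ 1\le l\le r+1}=\pm\prod_ia_i\prod_{i<j}(a_i^2-a_j^2)
\]
is nonzero in the domain $B_\nu$. So all $g_i$, and hence all $(\mu_k)_\nu$, vanish in $B_\nu$. It follows that $m\ge L$.

Choose the least $r\ge L$ for which some $(\mu_k)_\nu$ is nonzero in some $B_\nu$ with $r+1$ parts, and fix this $\nu$. Then $r\le m$. By Lemma \ref{double},
\[
(\mu_k)_\nu=\Delta^2t_k\quad\text{in }B_\nu,\qquad\deg t_k=d-1+k-r(r+1).
\]
The $B_\nu$-linear map $z^k\mapsto t_k$ annihilates the multiples of $\Pi(z)=\prod_i(z-a_i)$. So $t=(t_0,\dots,t_r)$ is nonzero, which gives $d\ge r^2+1$. If $r\ge2L-5$, we are done, since for $L\ge7$
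\[
2m+d\ge(r+1)^2\ge(2L-4)^2\ge w_L+3 .
\]

\emph{Step 3: the range $L\le r\le2L-6$.} Let $\mathsf M_{lk}$, for $1\le l\le L$ and $0\le k\le r$, be the coefficient of $z^k$ in the remainder of $z^{2l-1}$ modulo $\Pi$. It is symmetric in $a$, of degree $2l-1-k$, and $\mathsf Mt=0$.

We claim that the maximal minors of $\mathsf M$ vanish on a subset of $\operatorname{Spec}B_\nu$ of dimension at most $L-3$. At a point of this subset, $\Pi$ divides a nonzero odd polynomial of degree at most $2L-1$. So the nonzero $a_i^2$ take distinct values $b_1^2,\dots,b_q^2$ with $q\le L-1$. The equations of $B_\nu$ become
\[
\sum c_jb_j=\sum c_jb_j^3=0,\qquad c_j=\sum_{a_i=b_j}\nu_i-\sum_{a_i=-b_j}\nu_i .
\]
There are finitely many such patterns. If $c\ne0$, then at least two $c_j$ are nonzero, and the two equations have Jacobian of rank two. The dimension is then at most $q-2\le L-3$. If $c=0$, then each $b_j^2$ occurs at least twice, and the dimension is $q\le\lfloor(r+1)/2\rfloor\le L-3$. This proves the claim.

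The ring $B_\nu$ is Cohen--Macaulay of dimension $r-1$, so the ideal of minors has grade at least $r-L+2$. Hence $t$ is a combination of Cramer vectors. The $k$th entry of the vector indexed by $J$ has degree $L^2+k-\sum_{j\in J}j$, and $\sum_{j\in J}j\le(L+1)r-L(L+1)/2$. Comparing with $\deg t_k$ gives
\[
2m+d\ge w_L+2(m-L)+r(r-L).
\]
Since $2m+d$ is odd, it remains only to exclude $2m+d=w_L+1$. In that case $m=r=L$ and $\nu=(1,\dots,1)$, and $t$ is a linear form $\lambda$ times the single Cramer vector. The $\mu_k$, $\Delta^2$ and the minors are symmetric, so $\lambda$ is invariant under permutations in the domain $B_\nu$. It therefore equals its average, which is a multiple of $p_1=0$. This contradicts $t\ne0$.
\end{proof}

\begin{Remark}\label{smallL}
For $3\le L\le6$ we have not determined the first order at which $I_0,\dots,I_L$ miss an obstacle. It is at most $\ell_L$, by Proposition \ref{wronsk}. It is at least five, which confirms the expectation of \cite{HK} at the orders computed there.

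To see the lower bound, let $n\le4$, so that $d\le3$ or $(m,d)=(4,5)$. Write $f(\xi^{(i)})$ as a polynomial in $\xi_i$ with coefficients symmetric in all $m+1$ variables. On $X$, symmetric polynomials of degree one or three vanish. For $m=4$, those of degree five are multiples of $e_5=\xi_i^5+e_2\xi_i^3+e_4\xi_i$. Thus $f(\xi^{(i)})=c_1\xi_i+c_3\xi_i^3+c_5\xi_i^5$ on $X$, with symmetric $c_j$. Conditions \eqref{cons} for $l=1,2,3$ give in turn $c_5p_5=0$, $c_3p_5=0$ and $c_1p_5=0$. Since $p_5\not\equiv0$ on $X$, this contradicts \eqref{lead}.
\end{Remark}

\section{Examples}

For $K=S_1+\e^nF$, the obstacles of order below $n$ vanish, and $R^{(n)}$ is the $\cO_n$ component of $F$ in Lemma \ref{homol}.

\subsection{Hankel perturbations}
Define the Riccati densities and their Hankel determinants by
\[
\chi_1=u,\qquad\chi_{j+1}=D\chi_j+\sum_{i=1}^{j-1}\chi_i\chi_{j-i},\qquad
Z_N=\det(\chi_{i+j+1})_{0\le i,j\le N}.
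\]
Then $DZ_N$ has weight $(N+1)(N+2)+1=2n_N+5$. Polynomials vanishing on one soliton, such as $Z_1=uu_2-u_1^2+u^3$, were studied by Zarmi \cite{Za}. The view of the $\chi_j$ as moments goes back to Marchenko \cite{Ma}.

\begin{Proposition}\label{hankel}
Let $N\ge2$. Every KdV solution $U$ with $r\le N$ solitons is an exact solution of
\[
u_t+u_3+6uu_1+\e^{n_N}DZ_N=0 .
\]
This equation has a nonzero obstacle of order $n_N$.
\end{Proposition}

\begin{proof}
By c) in Section 3.2, $V=P_x/P$ satisfies $V_x+zV+V^2+U=0$. Hence $V=\sum_{j\ge1}(-z)^{-j}\chi_j(U)$. Since $V$ is rational in $z$ with a denominator of degree $r$, the $\chi_j(U)$ obey a linear recurrence of order $r$. So $Z_N(U)=0$.

The shortest part of $Z_N$ is $\det(u_{i+j})$. Thus the leading symbol of $DZ_N$ is $p_1\Delta^2/(N+1)!$, in $N+1$ variables. For $N\ge3$ the irreducible cubic $G_{N+1}$ does not divide this product of linear forms, and Lemma \ref{homol} applies.

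For $N=2$, suppose that $DZ_2=\alpha S_5+[S_1,\phi]$ with $\phi\in\Phi_4$. The symbol $p_1\Delta^2/6$ vanishes at $(1,-1,1)$, so the proof of Lemma \ref{homol} gives $\alpha=\kappa=c_{30}=0$. At $(\zeta,-\zeta,\xi)$ this symbol equals $\frac23\xi\zeta^2(\xi^2-\zeta^2)^2$. Then \eqref{resid} gives $c_{21}=0$ and $c_{12}=-c_{03}=4/3$.

We compare the coefficients of $u^3u_5$. For local $\psi$, the bracket $[S_1,\psi]$ equals $6u_1\psi(u,0,0,\dots)$ modulo terms with at least two differentiated factors, so it does not contribute. Writing $\rho_l'[S_1]=D\sigma_l$, we have
\[
[S_1,S_jD^{-1}\rho_l]=3\rho_lD^2S_j+3(D\rho_l)(DS_j)+(D^2\rho_l+6u\rho_l-\sigma_l)S_j .
\]
Here the coefficient is $0$ for $(j,l)=(0,3)$ and $3$ for $(j,l)=(1,2)$. So the coefficient in $[S_1,\phi]$ is $4$. In $DZ_2$ it is $1$, because the coefficient of $u_4$ in $Z_2$ is $Z_1$. This is a contradiction.
\end{proof}

\begin{Remark}
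Suppose that $R^{(2)}=R^{(3)}=0$. Then the two-soliton test is passed to order four exactly when $R^{(4)}$ is a multiple of the obstacle $R_Z$ of $DZ_2$.

Sufficiency follows from Lemma \ref{linear}. For necessity, write the quartic symbol modulo $G_4$ as $p_1(c_1p_1^4+c_2p_1^2p_2+c_3p_2^2+c_4p_4)$. By \eqref{vanish} it vanishes at the two points \eqref{root}, and at a real point $(1,1,b,b)$ with $b^2+3b+1=0$. The three values of $p_2/p_1^2$ are distinct, so $c_4$ determines $c_1,c_2,c_3$. By the case $N=2$ of Proposition \ref{solbound}, a nonzero element of $\cO_4$ satisfying the hypothesis of Lemma \ref{reson} has a nonzero quartic part. Hence $R^{(4)}\in\R R_Z$.

Thus two solitons miss exactly one of the seven directions in $\cO_4$. The closing corollary of \cite{HK}, drawn from the Hirota equation, does not extend to arbitrary fourth order terms. For example, $\e^4u^5u_1$ fails the test, since its symbol has degree one.
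\end{Remark}

\subsection{Wronskian perturbations}
Let $\beta=1$ if $L\equiv0,1\pmod4$, and $\beta=u_1$ otherwise. Define a differential polynomial $F_L$ by integration by parts in
\[
\int F_L\,g\,dx=\int\beta\,\operatorname{Wr}(\gamma_0,\gamma_1,\dots,\gamma_L,g)\,dx ,
\]
where $g$ is a test function and $\operatorname{Wr}$ is the Wronskian in $x$. The weight of $F_L$ is $w_L$ or $w_L+3$ respectively, that is, $2\ell_L+5$.

\begin{Proposition}\label{wronsk}
Let $L\ge3$. The equation
\[
u_t+u_3+6uu_1+\e^{\ell_L}F_L=0
\]
conserves $I_0,\dots,I_L$ exactly, and has a nonzero obstacle of order $\ell_L$.
\end{Proposition}

\begin{proof}
Taking $g=\gamma_l$ gives $I_l'[F_L]=0$ for $l\le L$. To find the leading symbol, replace $\gamma_l$ by $u_{2l-2}$ for $l\ge1$, and give $g$ the variable $\xi_0=-p_1$. A Wronskian of exponentials is a Vandermonde determinant. So, up to a nonzero constant, the symmetrized symbol of the Wronskian is
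\[
\omega(\xi_0;\xi_1,\dots,\xi_L)=\xi_0\prod_{j=1}^L\xi_j(\xi_0-\xi_j)\prod_{1\le i<j\le L}(\xi_i-\xi_j)^2(\xi_i+\xi_j).
\]
If $\beta=1$, this is the leading symbol of $F_L$. Here $L\ge4$, and the irreducible cubic $G_L$ does not divide it.

If $\beta=u_1$, the leading symbol is proportional to
\[
\sum_{i=1}^{L+1}\xi_i\,\omega(\xi_0;\xi_1,\dots,\widehat{\xi_i},\dots,\xi_{L+1}).
\]
At $\xi_{L+1}=\xi_L$ only two terms survive. Their sum $2\xi_L\,\omega(\xi_0;\xi_1,\dots,\xi_L)$ is a nonzero product of linear forms. By Lemma \ref{irred}, $G_{(1,\dots,1,2)}$ is irreducible, so $G_{L+1}$ does not divide the symbol. In both cases Lemma \ref{homol} gives a nonzero obstacle.
\end{proof}

\end{document}
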